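\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}
\newcommand{\qQ}{\mathrm{q}_{\mathbb Q}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\saw}[1]{(\!(#1)\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{set}[thm]{Setting}
\numberwithin{equation}{section}

\title[Fano index $\ge 31$]{A canonical Fano threefold of Fano index $\ge 31$ is a weighted hypersurface}
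\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify canonical Fano $3$-folds of $\QQ$-Fano index $q\ge31$, with no assumption on the Picard number or on $\QQ$-factoriality. Each of them is a hypersurface $y\,g(x)=f(x)$ of degree $a_0+a_1+a_2+a_3$ in $\PP(a_0,a_1,a_2,a_3,q)$, and exactly $137$ systems of weights occur. This description fails for $q=30$. The classification contains the bound $q\le66$ of Jiang and Liu, and shows that only $\PP(5,6,22,33)$ attains it. The proof needs no computer search.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Fano} (resp., \emph{weak Fano}) variety is a normal projective variety $X$ with $-K_X$ ample (resp., nef and big). When $X$ has canonical singularities, its $\QQ$-Fano index $\qQ(X)$ is the largest integer $q$ such that $-K_X\sim_\QQ qA$ for an integral Weil divisor $A$.

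In dimension $3$, the index of a $\QQ$-factorial terminal Fano variety of Picard number $1$ is at most $19$ \cite{Suz}. For canonical weak Fano $3$-folds, Jiang and Liu \cite{JL} proved the sharp bound $\qQ(X)\le66$, which had been conjectured by Wang \cite{Wang}. Their proof passes through a computer search, and it leaves seven numerical candidates for the case of equality \cite[Remark~10.6]{JL}. The varieties of large index are known in the toric case, by Kasprzyk's classification \cite{Kas}; see \cite{Liu1} for weighted projective spaces of higher dimension.

In this paper we describe all canonical Fano $3$-folds of index at least $31$ by equations.

\begin{thm}\label{main}
Let $X$ be a canonical Fano $3$-fold with $-K_X\sim_\QQ qA$, where $A$ is an integral Weil divisor and $q\ge31$ is an integer. Then $\Cl(X)$ is torsion-free and
\begin{equation}\label{eq.form}
\bigoplus_{s\ge0}H^0(X,\OO_X(sA))\cong\CC[x_0,x_1,x_2,x_3,y]/(yg-f).
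\end{equation}
Here $\deg x_i=a_i$ and $\deg y=q$ are as in Table~\ref{tab.main}, and $f,g\in\CC[x_0,\dots,x_3]$ are homogeneous of degrees $h\coloneqq\sum a_i$ and $h-q$, with $g\ne0$. Conversely, each of the $137$ cases in Table~\ref{tab.main} occurs.
\end{thm}

\begin{table}[ht]
\caption{Canonical Fano $3$-folds of index $q\ge31$}\label{tab.main}
\small
\begin{tabular}{ll|ll}
\hline
$a_0,a_1,a_2,a_3$ & $q$ & $a_0,a_1,a_2,a_3$ & $q$\\ \hline
5, 6, 22, 33 & 31--46, 48--51, 54--56, 60, 61, 66 & 3, 4, 11, 18 & 32, 33, 36\\
4, 5, 18, 27 & 31--42, 44--46, 49, 50, 54 & 1, 5, 12, 18 & 31--36\\
7, 8, 10, 25 & 32--36, 40, 42, 43, 50 & 7, 8, 9, 12 & 36\\
3, 5, 16, 24 & 31--40, 42, 43, 45, 48 & 4, 6, 7, 17 & 34\\
4, 5, 13, 22 & 31, 32, 34--36, 39, 40, 44 & 3, 4, 10, 17 & 31, 34\\
3, 4, 14, 21 & 31--36, 38, 39, 42 & 3, 5, 11, 14 & 33\\
2, 5, 14, 21 & 31--38, 40, 42 & 4, 5, 7, 16 & 32\\
1, 6, 14, 21 & 31--42 & 2, 5, 9, 16 & 32\\
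5, 7, 8, 20 & 32, 33, 35, 40 & 5, 8, 9, 22 $*$ & 36, 44\\
5, 6, 8, 19 & 32, 33, 38 & 3, 7, 8, 18 $*$ & 36\\
3, 5, 11, 19 & 32, 33, 35, 38 & 5, 8, 9, 11 $*$ & 33\\ \hline
\end{tabular}
\end{table}

The $19$ unstarred weights are those of Reid's K3 hypersurfaces of degree $h\ge31$ \cite[\S13]{IF}. For them the table lists all $q\ge31$ such that $h-q$ is the degree of a monomial. The starred weights are among the nine canonical weights outside Reid's list (cf.\ \cite{CG}). If $q=h$, then $X=\PP(a_0,a_1,a_2,a_3)$.

\begin{cor}\label{cor}
Let $X$ be a canonical weak Fano $3$-fold with $\qQ(X)\ge31$. Then $X$ is rational and $\qQ(X)\le66$. Equality holds if and only if $X\cong\PP(5,6,22,33)$.
\end{cor}

The range of $q$ in Theorem~\ref{main} is optimal.

\begin{ex}\label{ex.30}
Let $X=(z_9z_{15}=z_{12}^2+z_8^3)\subset\PP(8,9,10,12,15)$, where subscripts are degrees. Its affine cone is factorial and has rational singularities. The non-Gorenstein points of $X$ have types $\frac19(1,-1,3)$ and $\frac14(1,-1,2)$. So $X$ is a canonical Fano $3$-fold with $\qQ(X)=30$. Its ring has five generators of degree less than $30$, and hence is not of the form \eqref{eq.form} for any weights.
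\end{ex}

\subsection{Difficulties and strategy}
We first find the Hilbert series of $A$, and then the ring.

The starting point is the Riemann--Roch formula of \cite{JL}. Its local indices are not additive in the divisor, and its curve terms have fractional coefficients, so it allows a great many numerical cases. We rewrite the point terms as Lefschetz numbers and analyse them by the method of the terminal lemma \cite{MS,Reid}. On a suitable crepant model this gives
\[
\chi(D)-\chi(D+K)=2-\tfrac12D^2\cdot K-\sum_i\pm\frac{b_i(D)(r_i-b_i(D))}{2r_i},
\]
where the residues $b_i(D)$ are additive in $D$ (Theorem~\ref{thm.rr}). Apart from the signs, this is the formula for a K3 surface with Du Val singularities. A Kawamata--Miyaoka type inequality, obtained by the method of \cite{JLL}, then leaves $24$ baskets. Non-Gorenstein crepant points change the Hilbert function by a periodic term, which we compute by adapting an argument of Kawakita \cite{Kaw}. In the end there are $28$ series (Theorem~\ref{thm.series}).

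A Hilbert series does not determine a ring, since extra generators and relations may cancel. Here the large index helps again. The Jacobian determinant with the first three generators is, with one exception, a derivation of negative degree. So the fibers of the map given by these generators are rational curves, of anti-canonical degree at least $2$. This bounds the degrees of possible relations and determines the ring when $\Cl(X)=\ZZ A$. The general case follows by comparing $X$ with its birational contractions of Picard number $1$.

\section{Preliminaries}

We work over $\CC$ and use the terminology of \cite{KM}.

\subsection{Notation}
A \emph{crepant divisor} over a canonical $3$-fold is an exceptional divisor of discrepancy $0$. A \emph{crepant point} is a closed point which is the center of such a divisor. We write $r_P$ for the Cartier index of the canonical divisor at $P$, and $H$ for the anti-canonical divisor of $X$ or of a crepant model of $X$. Put
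\[
\Theta(D)\coloneqq\chi(\OO(D))-\chi(\OO(D+K)),\qquad F_r(b)\coloneqq\frac{\bar b(r-\bar b)}{2r},
\]
where $\bar b\in[0,r)$ is the residue of $b$. By Serre duality $\Theta(-D)=\Theta(D)$.

\begin{set}\label{set}
Let $X$ be a canonical Fano $3$-fold and $A$ an integral Weil divisor with $H\sim_\QQ qA$, where $q\ge31$ is an integer. Put
\[
d\coloneqq A^2\cdot H,\qquad R\coloneqq\bigoplus_{s\ge0}H^0(X,\OO_X(sA)),\qquad T\coloneqq\tfrac{11}{36}\cdot31^2=293.63\ldots
\]
\end{set}

The ring $R$ is normal, and it is Cohen--Macaulay by Kawamata--Viehweg vanishing. It is factorial if $\Cl(X)=\ZZ A$. If $H\sim qA$, then the canonical module of $R$ is freely generated by a $4$-form $\omega$ of degree $q$, and vanishing gives
\begin{equation}\label{eq.hilb}
(1-t^q)\sum_{s\ge0}(\dim R_s)t^s=1+\sum_{s>0}\Theta(sA)t^s.
\end{equation}

By \cite[Corollary~1.4.3]{BCHM}, any crepant divisor $E$ can be extracted by a morphism whose exceptional locus is $E$ and for which $-E$ is relatively ample. Let $\pi\colon V\to X$ be a composition of such extractions and small $\QQ$-factorializations. The \emph{Weil pullback} $D_V$ of a $\QQ$-Cartier Weil divisor $D$, introduced in \cite{JL}, is obtained by pulling back and rounding down at each step. By the proofs of \cite[Lemmas~4.5 and~4.6]{JL}, we have $(D+K_X)_V=D_V+K_V$ and
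\begin{equation}\label{eq.push}
\mathbf R\pi_*\OO_V(D_V+kK_V)=\OO_X(D+kK_X)\quad\text{for all }k\in\ZZ.
\end{equation}

\subsection{Models of Picard number one}
In Setting~\ref{set}, a \emph{model} of $X$ is a birational contraction $X\dashrightarrow X'$ to a $\QQ$-factorial canonical Fano $3$-fold of Picard number $1$. Strict transforms on $X'$ and the invariants of $(X',A')$ are marked with a prime.

\begin{lem}[{cf.\ \cite[Proposition~2.10]{JL}}]\label{lem.model}
Keep Setting~\ref{set}.
\begin{enumerate}
\item For every model, $R\subset R'$ and $\Frac R=\Frac R'$. Moreover $d\le d'$, with equality only if $X=X'$.
\item If $D$ is a Weil divisor with $D\cdot H^2>0$, then there is a model on which $D'\equiv uH'$ with $u\ge D\cdot H^2/H^3$.
\item $R$ is the intersection of the rings $R'$ of all models.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On a common resolution, the pullback of $A'$ minus that of $A$ is effective by the negativity lemma. Both are nef and big, so they coincide if their volumes do \cite[Theorem~A]{FKL}.

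(2) Take a small $\QQ$-factorialization on which $-D$ is nef over $X$, and run a $(-D)$-MMP with scaling of $H$. Each extremal ray is $H$-positive, so the singularities stay canonical. Since $-D$ is not pseudo-effective, we reach a Mori fiber space $X'$ and a number $u$ such that $uH'-D'$ is nef and trivial on the fibers. Then $uH-D$ is pseudo-effective. A canonical Fano variety of dimension $1$ or $2$ has index at most $6$ \cite[Proposition~3.3]{Wang}, so the base is a point.

(3) By (2), each prime divisor of $X$ survives on some model.
\end{proof}

\subsection{A Kawamata--Miyaoka type inequality}
The inequality $H^3\le4\hat c_2(X)\cdot H$ for the orbifold second Chern class is known \cite{JLL,Liu2}. We need a slightly better constant in our setting. It comes from the following lemma (cf.\ \cite[Theorem~9.3]{JL}).

\begin{lem}\label{lem.surface}
Let $U$ be a normal projective surface with $K_U+\Delta\sim_\QQ-uL$, where $L$ is ample and $u>0$. Suppose that $\Delta\ge D_0$ for a reduced divisor $D_0$ which supports an effective ample divisor. Suppose also that $K+L$ is pseudo-effective on a resolution of $U$. Then $u\le\frac56$.
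\end{lem}

\begin{proof}
On a log resolution take the reduced boundary formed by $D_0$ and all exceptional curves, and run the MMP over $U$. The resulting dlt boundary is big. By the negativity lemma, it is bounded above by the crepant pullback of $\Delta$. Continuing the MMP, we reach a Mori fiber space $S$. Let $D$ be a boundary component on $S$ which dominates the base. On the minimal resolution $W$ of $S$, write the pullback of $K_S+D$ as $K_W+B$, so $B\ge0$. Since $L$ is nef, its transform on $W$ is at most the pullback of its transform on $S$. Hence $-(1-u)K_W-B$ is pseudo-effective.

Suppose that $u>\frac56$. Then
\begin{equation}\label{eq.test}
B\cdot C<\tfrac16(-K_W\cdot C)\quad\text{for all nef $C$ with $-K_W\cdot C>0$}.
\end{equation}
A general fiber of a ruling of $S$ would violate this. So $\rho(S)=1$ and $-(K_S+D)$ is ample. Thus $D\cong\PP^1$ contains at most three singular points, which are cyclic of orders $n_i$. If there are three, then
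\[
0<-(K_S+D)\cdot D=\sum\frac1{n_i}-1\le\frac2{\lcm(n_i)}\le2D^2,
\]
and the pullback of $D$ violates \eqref{eq.test}. Hence the preimage $Z$ of $D$ in $W$ is a chain. The curves adjacent to the strict transform $\tilde D$ have coefficients $1-\frac1{n_i}\ge\frac12$ in $B$. So $\tilde D$ violates \eqref{eq.test} if $\tilde D^2\ge0$. As $D^2>0$, we get $\tilde D^2=-1$.

Contract $(-1)$-curves of the chain until a $0$-curve appears. Its total transform $\Phi$ is a fiber of a ruling, and is supported on a subchain whose only $(-1)$-curve is $\tilde D$. Such a chain arises from two $(-1)$-curves by blowing up nodes. Either it is $(-2,-1,-2)$, or one of its ends has self-intersection at most $-3$. Since $D^2>0$, there is a curve $\Gamma\subset Z$ outside $\Phi$ which meets an end $E$ of $\Phi$. Let $E'$ be the other end.

Number the curves on the branch of $Z$ containing $\Gamma$ from the outside towards $\tilde D$. Let $-m_i$ be their self-intersections and $1-\alpha_i$ their coefficients in $B$, and put $\alpha_0=1$. By adjunction $\alpha_{i-1}+\alpha_{i+1}=m_i\alpha_i$. So the sequence is convex and decreasing, and $\alpha_i\le\alpha_{i-1}/2$ if $m_i\ge3$. The same holds on the other branch. By \eqref{eq.test} for $\Phi$, we have $\alpha(\Gamma)>\frac23$. Convexity then gives $\alpha(\Gamma)-\alpha(E)<\frac13$. Therefore $\Gamma^2=E^2=-2$, and so $E'$ has coefficient at least $\frac12$ in $B$. Now contract $\Phi$ to $E'$, and then contract $\Gamma$. The image of $E'$ is a smooth rational curve of self-intersection $1$. Its pullback $C$ has $-K_W\cdot C=3$ and $B\cdot C\ge\frac12$, against \eqref{eq.test}.
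\end{proof}

\begin{prop}\label{prop.km}
Keep Setting~\ref{set}. A subsheaf $\mathcal F\subset\mathcal T_X$ of rank $1$ (resp., $2$) has $c_1(\mathcal F)\cdot H^2\le\frac12H^3$ (resp., $\frac56H^3$). Consequently
$\hat c_2(X)\cdot H\ge\frac{11}{36}H^3\ge Td$.
\end{prop}

\begin{proof}
For the first assertion we may assume that $\mathcal F$ is saturated. By Lemma~\ref{lem.model}(2) we may also assume that $X$ is $\QQ$-factorial of Picard number $1$. Rank $1$ is then \cite[Proposition~3.6]{JLL}.

Suppose that $\mathcal F$ has rank $2$ and $c_1(\mathcal F)\equiv uH$ with $u>\frac56$. Comparing slopes shows that $\mathcal F$ is closed under the Lie bracket, and the rank $1$ case shows that $\mu_{\min}(\mathcal F)>0$. So $\mathcal F$ is algebraically integrable \cite[Theorem~9.3(1)]{JL}. On a general fiber $U$ of its family of leaves we have $K_U+\Delta\sim_\QQ-uH|_U$ with $\Delta\ge0$. The horizontal exceptional divisors have coefficient at least $1$ in $\Delta$ \cite[Proposition~3.5]{JLL}. They support an ample divisor on $U$, as one sees by pulling back the image of $U$ in $X$. Since $X$ is canonical, $K+H$ is pseudo-effective on a resolution of $U$. This contradicts Lemma~\ref{lem.surface}.

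Return to the original $X$. Let $\beta_1H^3\ge\beta_2H^3\ge\beta_3H^3$ be the Harder--Narasimhan slopes of $\mathcal T_X$, repeated according to rank. By \cite[Lemma~3.1]{JLL} and the Hodge index theorem, $2\hat c_2(X)\cdot H\ge(1-\sum\beta_i^2)H^3$. We have shown that $(\frac12,\frac13,\frac16)$ majorizes $(\beta_i)$, so $\sum\beta_i^2\le\frac7{18}$.
\end{proof}

\section{A Riemann--Roch formula with additive local indices}

\subsection{Local contributions}
Let $P\in X$ be a canonical $3$-fold germ, in the \'etale topology. Let $\Gamma$ be a finite subgroup of the local class group containing $K_X$. It defines a quasi-\'etale cover $Y\to X$ with abelian group $G$, and $\Gamma=\operatorname{Hom}(G,\mathbb R/\ZZ)$. We represent values of characters in $[0,1)$ and write $\ee(x)=e^{2\pi\sqrt{-1}x}$. Let $\kappa$ be the character of $K_X$ and $G_0=\ker\kappa$.

An element $\gamma\notin G_0$ has an isolated fixed point on $Y$, because $X\setminus P$ is Gorenstein. Let $L(\gamma)$ be the local Lefschetz number of $\OO_Y$ at this point \cite{BFQ}. For $D\in\Gamma$ define
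\[
M(\gamma)\coloneqq(1-\ee(\kappa(\gamma)))L(\gamma),\qquad
\lambda_P(D)\coloneqq\frac1{|G|}\sum_{\gamma\notin G_0}(1-\ee(D(\gamma)))M(\gamma).
\]
For example, let $P$ be of type $\frac1r(1,-1,k)$, put $j=\gcd(r,k)$, and let $D$ have character $b$. Then $M(\gamma)=|1-\ee(\gamma/r)|^{-2}$, and the usual trigonometric sum \cite[\S8]{Reid} gives
\begin{equation}\label{eq.cyclic}
\lambda_P(D)=F_r(b)-\tfrac jrF_j(b).
\end{equation}
If $j<r$, this is positive unless $b=0$.

\begin{lem}\label{lem.lambda}
The number $\lambda_P(D)$ does not depend on $\Gamma$. If $\pi\colon V\to X$ is crepant and $D_V$ satisfies \eqref{eq.push}, then $\lambda_P(D)=\sum_{\pi(Q)=P}\lambda_Q(D_V)$. On a projective canonical $3$-fold,
\begin{equation}\label{eq.JL}
\Theta(D)=2\chi(\OO_X)+\tfrac12D^2\cdot H+\sum_C(H\cdot C)c_C(D)-\sum_P\lambda_P(D).
\end{equation}
Here $C$ runs over the singular curves, and $c_C(D)$ is Reid's correction term for a transversal Du Val surface.
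\end{lem}

\begin{proof}
Local Lefschetz numbers are compatible with proper equivariant direct images \cite{BFQ}. Push $\OO_Y$ forward to the index one cover $Y/G_0$ and decompose it under $G_0$. This gives $\lambda_P(D)=\nu(0)-\nu(D)$, where
\[
\nu(D)=\frac1{r_P}\sum_{1\ne\sigma\in G/G_0}(1-\ee(\kappa(\sigma)))\,L\Big(\sigma,\bigoplus_{k\bmod r_P}\OO_X(D+kK_X)\Big).
\]
This proves the first assertion. The second follows by applying the same compatibility to the morphism between the index one covers of $V$ and $X$. At a terminal point, $\lambda$ is the sum of the terms \eqref{eq.cyclic} over Reid's basket (see \cite[\S10]{Reid}, or the proof of Proposition~\ref{prop.local}). So the second assertion turns \cite[Theorem~4.8]{JL} into \eqref{eq.JL}.
\end{proof}

\subsection{Quotients of isolated cDV points}
In this subsection $Y$ is terminal and $\kappa\ne0$. Embed $Y=(\varphi=0)\subset\CC^4$ equivariantly. Let $w_1,\dots,w_4$ be the characters of the coordinates $z_1,\dots,z_4$, and $\varepsilon$ that of $\varphi$. Then $\kappa=\sum w_i-\varepsilon$. Put $\saw x=x-\frac12$ for $0<x<1$, and $\saw0=0$. We use two standard facts.

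The first is Reid's criterion \cite[(4.6) and its proof]{Reid}. Let $\alpha\in\QQ_{>0}^4$ be congruent to $(w_i(\gamma))$, and let $\alpha(\varphi)$ be the least weight of a monomial of $\varphi$. Then $\ell(\alpha)\coloneqq\sum\alpha_i-\alpha(\varphi)\ge1$, and the inequality is strict if $P$ is not a crepant point.

The second is that the functions $\saw w$ on $G$ are linearly independent, where $w$ runs over the characters with $2w\ne0$, taken up to sign. For cyclic groups this is the basis of the terminal lemma (\cite{MS}, \cite[Appendix to \S5]{Reid}). In general, take a term $w$ of a relation with $\langle w\rangle$ maximal, and average the relation over $\ker w$. This replaces $\saw{w'}$ by $\frac1k\saw{kw'}$, where $k$ is the order of $w'$ on $\ker w$. If $k>1$, then $kw'$ does not generate $\langle w\rangle$. So the cyclic case shows that the coefficient of $w$ is zero.

\begin{lem}\label{lem.cdv}
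We have $M(\gamma)>0$ for all $\gamma\notin G_0$. If $P$ is not a crepant point, then
\begin{equation}\label{eq.bern}
\textstyle\sum_i\saw{w_i}=\saw\varepsilon+\saw\kappa\quad\text{on }G,
\end{equation}
and $\varepsilon\in\{0,w_1,\dots,w_4\}$.
\end{lem}

\begin{proof}
For $\gamma\ne1$, let $\alpha,\alpha'\in(0,1]^4$ represent $\gamma$ and $\gamma^{-1}$. In the first two steps all characters are evaluated at $\gamma$.

\medskip
{\bf Step 1}. Let $\gamma\notin G_0$. The fixed point is isolated, so at most one $w_i$ vanishes.

Suppose that none does. Then $\ell(\alpha)$ and $\ell(\alpha')$ are non-integers greater than $1$, with integral sum $4-\alpha(\varphi)-\alpha'(\varphi)$. Hence $\alpha(\varphi)=\varepsilon\ne0$ and $\sum w_i=1+\varepsilon+\kappa$. In this case $L(\gamma)=(1-\ee(\varepsilon))/\prod(1-\ee(w_i))$, so
\[
M(\gamma)=\frac{\sin\pi\varepsilon\,\sin\pi\kappa}{4\prod\sin\pi w_i}>0.
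\]

Suppose that $w_4=0$. Then $\varphi$ has finite order $\mu$ on the $z_4$-axis, and $\varepsilon=0$. Reid's criterion for $\alpha$ and $\alpha'$ gives $w_1+w_2+w_3=1+\kappa$. In this case $L(\gamma)=\mu/\prod_{i\le3}(1-\ee(w_i))$, so $M(\gamma)=\mu\sin\pi\kappa/(4\prod_{i\le3}\sin\pi w_i)>0$.

In both cases \eqref{eq.bern} holds at $\gamma$.

\medskip
{\bf Step 2}. From now on $P$ is not a crepant point. Let $1\ne\gamma\in G_0$. Then $\ell(\alpha),\ell(\alpha')\ge2$, so some $w_i$ vanishes. At most two vanish, since $\gamma$ fixes no divisor. If exactly one vanishes, then $\ell(\alpha)=2$ and $\alpha(\varphi)=\varepsilon\ne0$. If two vanish, then $\varepsilon=0$ and the other two have sum $1$. Again \eqref{eq.bern} holds.

\medskip
{\bf Step 3}. Suppose that $\varepsilon\notin\{0,w_1,\dots,w_4\}$, so $\varphi$ has no linear term. By Steps 1 and 2,
\begin{equation}\label{eq.small}
\varepsilon(\gamma)\ne0\ \Longrightarrow\ 0<w_i(\gamma)\le\tfrac12\varepsilon(\gamma)\text{ for some }i.
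\end{equation}
By \eqref{eq.bern}, those of $w_1,\dots,w_4,-\varepsilon,-\kappa$ which are not $2$-torsion form opposite pairs. Let $n$ be the order of $\varepsilon$.

Suppose first that $\kappa=-\varepsilon$. Then $\sum w_i=0$, and the $w_i$ have the form $w,-w,w',-w'$. By Step 2, $G_0\subset\ker w\cup\ker w'$. So we may assume that $w\in\langle\varepsilon\rangle$. Here $w\ne0$ by Step 1 and $w\ne\varepsilon$, so $n\ge3$. On the coset $\varepsilon=\frac1n$ of $G_0$, \eqref{eq.small} forces $w'$ to be non-zero and within $\frac1{2n}\le\frac16$ of an integer. Then $w'$ is constant on this coset. So $w'\in\langle\varepsilon\rangle$, which is absurd.

Suppose next that $\kappa\ne-\varepsilon$. Then $-\varepsilon$ has no partner, so $n=2$. Applying \eqref{eq.small} to $\gamma$ and $\gamma^{-1}$ shows that two of the $w_i$ are not $2$-torsion. So we may assume that $w_1=-w_2$, and then $w_3+w_4=\varepsilon+\kappa$. A further opposite pair would give $\varepsilon\in\{w_3,w_4,-\kappa\}$, so $w_3,w_4,\kappa$ are $2$-torsion. On the coset $\varepsilon=\frac12$, the characters $w_3$ and $w_4$ have no common zero. Neither equals $\varepsilon$, so each vanishes on at least half of this coset. Hence $w_3+w_4=\varepsilon$ and $\kappa=0$, a contradiction.
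\end{proof}

A singular curve $C$ through $P$ has type $\mathsf A_{j-1}$ for some $j$. We have $c_C(D)=-F_j(b_C(D))$ for a homomorphism $b_C\colon\Gamma\to\ZZ/j$. Call $(j,\pm b_C)$ the \emph{label} of $C$.

\begin{prop}\label{prop.local}
Suppose that $P$ is not a crepant point. Then there are finitely many homomorphisms $b_i\colon\Gamma\to\ZZ/r_i$, with $j_i\coloneqq\gcd(r_i,b_i(K_X))<r_i$, such that
\begin{equation}\label{eq.local}
\lambda_P(D)=\sum_i\Big(F_{r_i}(b_i(D))-\frac{j_i}{r_i}F_{j_i}(b_i(D))\Big).
\end{equation}
Let $S$ be a local effective anti-canonical divisor containing no singular curve. For each label, the sum of $(S\cdot C)_P$ over the curves with this label is congruent modulo $\ZZ$ to the sum of $j_i/r_i$ over those $i$ for which $(j_i,\pm b_i\bmod j_i)$ is this label. If there is such an $i$, then there is such a curve.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.cdv} we may assume that $\varepsilon=0$ or $\varepsilon=w_4\ne0$. Deform $\varphi$ to $\varphi+t$ or $\varphi+tz_4$ accordingly, and let $Y_t$ be a nearby fiber. By Step 1 above, the fixed points on $Y_t$ of an element $\gamma\notin G_0$ are smooth points, and their Lefschetz numbers add up to $L(\gamma)$.

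By \eqref{eq.bern}, the stabilizer of such a point acts on the tangent space with characters $w_1',w_2',w_3'$ satisfying $\sum w_i'=\kappa$ and $\sum\saw{w_i'}=\saw\kappa$. If these four characters are not all $2$-torsion, then linear independence shows that the action has type $(w,-w,\kappa)$. If they are all $2$-torsion, then each $w_i'$ equals $\kappa$, since it does not vanish outside $\ker\kappa$. So the action has this type in any case. No divisor is fixed, so $w$ is faithful. Thus the non-Gorenstein points of $Y_t/G$ have types $\frac1{r_i}(1,-1,k_i)$, and \eqref{eq.local} follows from \eqref{eq.cyclic}.

By Step 2, the fixed locus on $Y_t$ of an element $1\ne\gamma\in G_0$ is a coordinate axis, or the curve cut out in a coordinate plane. It therefore varies in a flat family. The equation of $S$ defines a divisor on $Y_t/G$, and its total intersection number with the curves of a given label is independent of $t$. A Gorenstein point contributes an integer to this number. The point $\frac1{r_i}(1,-1,k_i)$ lies on a singular curve only if $j_i>1$. That curve is then unique, has label $(j_i,\pm b_i)$, and contributes $j_i/r_i$ modulo $\ZZ$.
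\end{proof}

\subsection{The global formula}
Keep Setting~\ref{set}. Construct $V\to X$ as follows. First extract, one at a time, all crepant divisors centered at points of $X$. Then extract all crepant divisors over curves along which $A$ has integral multiplicity. Finally take a small $\QQ$-factorialization.

Then $V$ has no crepant point, and $H\cdot C>0$ for its singular curves. Let $D_s$ be the Weil pullback of $sA$, and let $\Lambda$ be the group of divisors on $V$ supported over finitely many points of $X$. We have
\[
\Theta(D_s)=\Theta(sA),\qquad D_s-sD_1\in\Lambda,\qquad\Xi\cdot H\equiv0\ \text{ for }\Xi\in\Lambda.
\]

\begin{thm}\label{thm.rr}
There are finitely many homomorphisms $b_i\colon\Cl(V)\to\ZZ/r_i$ and signs $n_i=\pm1$ such that, for every Weil divisor $D$ on $V$,
\begin{gather}
\Theta(D)=2+\tfrac12D^2\cdot H-\sum n_iF_{r_i}(b_i(D)),\label{eq.rr}\\
\sum n_i\Big(r_i-\frac1{r_i}\Big)\le24-Td.\label{eq.cost}
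\end{gather}
Put $j_i=\gcd(r_i,b_i(K_V))$, and call $i$ a \emph{point entry} if $j_i<r_i$.
\begin{enumerate}
\item Each point entry has $n_i=1$ and lies over a point $P\in X$, with $r_Pb_i(K_V)=0$. The number $\lambda_P(sA)$ is the sum \eqref{eq.local} for $D_s$, taken over the entries lying over $P$.
\item $b_i(D_1)$ is prime to $j_i$. If $\Xi$ is supported over $P$, then $j_i\mid b_i(\Xi)$, and $b_i(\Xi)=0$ unless $i$ lies over $P$.
\item If there are $n>0$ entries with $n_i=-1$ and $r_i=j$, then $\sum j/r_i>n$, where the sum runs over the point entries with $j_i=j$.
\end{enumerate}
\end{thm}

\begin{proof}
At a point of $V$, let $\Gamma$ be the image of $\Cl(V)$. A crepant divisor over the cover $Y$ would be unramified over a crepant divisor over $V$. The latter is centered at a curve of $X$, and $A$ would have integral multiplicity along it. All such divisors were extracted, so $Y$ is terminal. The same argument shows that the index one cover of $D_1$ is smooth at the generic point of each singular curve. So $b_C(D_1)$ is a unit.

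The point entries are those given by Proposition~\ref{prop.local} at the non-Gorenstein points of $V$. Modulo $\ZZ$, the degree $H\cdot C$ is the sum of the local numbers $(S\cdot C)_Q$ at these points. So for each label $(j,\pm b)$, the difference
\[
N=\sum H\cdot C-\sum j/r_i,
\]
taken over the curves and point entries with this label, is an integer. Add $|N|$ entries $(j,b)$ with the sign of $N$. Then \eqref{eq.rr} and (1)--(3) follow from Lemma~\ref{lem.lambda} and $H\cdot C>0$.

The average of $12\sum_P\lambda_P(kK_X)$ over $k$ is $\sum(r_i-j_i^2/r_i)$, summed over the point entries. Computed on a terminalization, it is $24-c_2(X)\cdot H$ \cite[(10.3)]{Reid}. So the left side of \eqref{eq.cost} equals
\[
24-c_2(X)\cdot H+\sum_{C\subset V}\Big(j_C-\frac1{j_C}\Big)H\cdot C,
\]
where $C$ has type $\mathsf A_{j_C-1}$. By \cite[Theorem~4.6]{JLL},
\[
(c_2(X)-\hat c_2(X))\cdot H=\sum_{C\subset X}\Big(e_C-\frac1{g_C}\Big)H\cdot C.
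\]
Here $e_C-1$ is the number of vertices of the Dynkin diagram of $C$, and $g_C$ is the order of the local fundamental group. Deleting a vertex does not increase the sum of $e-1/g$ over the components of a diagram. This is clear if at most two components arise. If three arise, with groups of orders $g_1,g_2,g_3$, it follows from $\sum1/g_k-1\ge1/g$. So the left side of \eqref{eq.cost} is at most $24-\hat c_2(X)\cdot H$, and Proposition~\ref{prop.km} applies.
\end{proof}

We also need a positivity property at crepant points. Let $\tilde X\to X$ extract exactly the crepant divisors along which $A$ has integral multiplicity. Let $\tilde A$ be the pullback of $A$, which is an integral divisor.

\begin{lem}\label{lem.fourier}
Suppose that $H\sim qA$. For every $P\in X$ there is a finite expansion
\[
\lambda_P(sA)=\sum_{\theta\in\QQ/\ZZ}m_\theta(1-\cos2\pi s\theta),\qquad m_\theta\ge0.
\]
If $\tilde A$ has Cartier index $r\nmid q$ at a point over $P$, then $m_{1/r}>0$. The zeros of $s\mapsto\lambda_P(sA)$ form a subgroup of $\ZZ$, outside of which $\lambda_P(2sA)<4\lambda_P(sA)$.
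\end{lem}

\begin{proof}
As in the previous proof, the local index one covers of $\tilde A$ are terminal. Apply Lemma~\ref{lem.lambda} to $\tilde X\to X$ and use $M(\gamma)=M(\gamma^{-1})>0$. The last sentence follows from the expansion.
\end{proof}

\section{Candidates of Hilbert series}

For weights $a=(a_0,\dots,a_3)$ with sum $h$, put $G_a(t)=(1-t^h)/\prod(1-t^{a_i})$. For $a=(8,9,10,12,15)$ and $(6,8,9,10,15)$, define $G_a$ in the same way with numerators $(1-t^{24})(1-t^{30})$ and $(1-t^{18})(1-t^{30})$ respectively. The goal of this section is the following.

\begin{thm}\label{thm.series}
Keep Setting~\ref{set} and suppose that $H\sim qA$. Then $R$ has Hilbert series $G_a(t)/(1-t^q)$, where $a$ is in Table~\ref{tab.basket} or is one of
\[
(5,8,9,22),\quad(3,7,8,18),\quad(5,8,9,11),\quad(4,7,9,10).
\]
The first two of these occur only if $q\equiv4\bmod8$.
\end{thm}

\subsection{Baskets}
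A \emph{basket} $B$ is a finite collection of pairs $r_b$, with $r\ge2$ and $b\in\ZZ/r$ taken up to sign. We write $r$ for $r_1$. Put $e=24-\sum(r-1/r)$. We say that $B$ is \emph{admissible of degree $d>0$} if
\begin{equation}\label{eq.adm}
\sum2F_r(b)=2m+d\ \text{ for an integer }m\le2,\qquad e-Td\ge0.
\end{equation}
We call $e-Td$ the \emph{slack}.

The \emph{reduction} of $B$ replaces $r_b$ by $k=\gcd(r,b)$ copies of $(r/k)_{b/k}$, and deletes the pairs $r_0$. It preserves the function $s\mapsto\sum F_r(sb)$. It increases the slack by a non-negative number, which we call the \emph{excess}.

\begin{prop}\label{prop.basket}
The reduced admissible baskets are those in Table~\ref{tab.basket}. For each of them,
\[
1+\sum_{s>0}\Big(2+\frac{ds^2}2-\sum F_r(sb)\Big)t^s=G_a(t).
\]
\end{prop}

\begin{table}[ht]
\caption{Reduced admissible baskets (slack rounded to two decimals)}\label{tab.basket}
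\footnotesize
$\begin{array}{llll|llll}
\hline
a&B&d&\text{slack}&a&B&d&\text{slack}\\ \hline
5,6,22,33&2,3,5_2,11_2&1/330&3.23&1,5,12,18&5_2,6&1/30&3.58\\
4,5,18,27&2,4,5_2,9_2&1/180&3.43&7,8,9,12&3,4,7_3,8&1/168&1.10\\
7,8,10,25&2,5_2,7_2,8&1/280&1.92&4,6,7,17&2,2,4,6,7_2&1/84&1.06\\
3,5,16,24&3,3,5,8_3&1/120&3.54&3,4,10,17&2,3,4,10_3&1/60&1.29\\
4,5,13,22&2,5_2,13_3&1/130&2.52&3,5,11,14&5,14_5&1/70&1.08\\
3,4,14,21&2,3,3,4,7_2&1/84&3.06&4,5,7,16&4,4,5,7_3&1/70&0.65\\
2,5,14,21&2,2,2,5,7_3&1/70&3.65&2,5,9,16&2,2,5,9_4&1/45&0.79\\
1,6,14,21&2,3,7&1/42&5.98&5,6,8,11&2,8_3,11_2&1/88&0.38\\
5,7,8,20&4,5_2,5_2,7&1/140&1.70&3,4,10,13&2,4,13_4&1/52&0.18\\
5,6,8,19&2,5,6,8_3&1/120&1.54&4,5,6,15&2,2,3,4,5,5&1/60&0.09\\
3,5,11,19&3,5,11_4&2/165&2.06&8,9,10,12,15&2,3,4,5_2,9&1/180&0.76\\
3,4,11,18&2,3,3,11_3&1/66&1.81&6,8,9,10,15&2,2,3,3,5,8&1/120&0.54\\ \hline
\end{array}$
\end{table}

\begin{proof}
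Take $0<b\le r/2$ and put $\sigma=\sum b$. Then
\begin{equation}\label{eq.sigma}
\sum\frac{b^2}r=\sigma-2m-d,\qquad\sum\frac{b(r-2b)}r=4m-\sigma+2d.
\end{equation}
As $d\le24/T<\frac1{12}$, we have $m\in\{1,2\}$ and $2m<\sigma\le4m$. The non-zero terms of the second sum are at least $\frac13$, so $\sigma\ne4m$. The first equation and the Cauchy--Schwarz inequality give
\[
\sum r>\frac{\sigma^2}{\sigma-2m},\qquad\sum\frac1r<\sigma-2m.
\]
For $(m,\sigma)=(2,5)$ this gives $e<0$. Three cases remain.

\medskip
{\bf Case $(m,\sigma)=(1,3)$}. Here $e<15$, so $d<\frac1{19}$. The solutions of the first equation are $(2,3,7)$, $(5_2,6)$, $(2,3,8)$ and $(2,4,5)$. The last two have $e/d=287$ and $279$, which are less than $T$.

\medskip
{\bf Case $(m,\sigma)=(2,7)$}. Here $e<10$, so the second sum in \eqref{eq.sigma} lies between $1$ and $1.07$. Its possible non-zero terms are
\[
\tfrac b{2b+1}\ \ (r=2b+1),\qquad\tfrac b{b+1}\ \ (r=2b+2),\qquad1-\tfrac2r\ \ (b=1),\qquad\tfrac67\ \ (r_b=7_2).
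\]
So, after omitting the pairs $2$, the basket is one of
\[
(5,7_3),\ (5,9_4),\ (5,11_5),\ (5,13_6),\ (3,7),\ (5_2,6),\ (3,3,5_2).
\]
The values of $e/d$ are $549$, $329$, $249$, $204$, $293$, $221$, $281$. Only the first two are at least $T$.

\medskip
{\bf Case $(m,\sigma)=(2,6)$}. Here $e<7$, so $2-\frac1{41}<\sum b^2/r<2$. For each partition of $6$, we choose the pairs with $b\ge2$ and complete them by unit fractions, subject to $e>0$. The solutions are listed below. Those in the last column have $e/d\le281$.
{\small
\[
\begin{array}{l|l|l}
\text{pairs with }b\ge2&\text{admissible completions}&\text{other completions}\\ \hline
14_5&(5)&\\
13_4&(2,4)&\\
11_4&(3,5)&\\
7_3,13_3&&\text{empty completion}\\
7_3,7_2&&(8)\\
7_3,9_2&&(4)\\
7_3,11_2&&(3)\\
8_3,11_2&(2)&\\
13_3,5_2&(2)&\\
7_3&(3,4,8),(4,4,5)&(3,4,9),(3,5,6)\\
8_3&(2,5,6),(3,3,5)&(2,4,9)\\
10_3&(2,3,4)&(2,2,11)\\
11_3&(2,3,3)&(2,2,6)\\
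14_3&&(2,2,3)\\
5_2,5_2&(4,7)&\\
5_2,7_2&(2,8)&(2,9)\\
5_2,9_2&(2,4)&\\
5_2,11_2&(2,3)&\\
7_2,7_2&&(2,3)\\
5_2&(2,3,4,9)&(2,3,4,10),(2,3,5,7)\\
7_2&(2,2,4,6),(2,3,3,4)&(2,2,3,11)\\
9_2&&(2,2,3,5)\\
11_2&&(2,2,2,8)\\
\text{none}&(2,2,3,3,5,8),&(2,2,2,5,6,8),(2,2,2,5,7,7),\\
&(2,2,3,4,5,5)&(2,2,2,6,6,7),(2,2,3,3,5,9),\\
&&(2,2,3,3,6,7),(2,2,3,4,4,7),\\
&&(2,3,3,3,3,7)
\end{array}
\]}%
This gives Table~\ref{tab.basket}. Each row records the basket and the degree of the general K3 complete intersection with weights $a$ \cite[\S13]{IF}. The last assertion is Riemann--Roch on that surface.
\end{proof}

\subsection{Ruling out negative signs}

\begin{prop}\label{prop.signs}
In Theorem~\ref{thm.rr}, all $n_i$ equal $1$. In particular the pairs $(r_i,b_i(D_1))$ form an admissible basket of degree $d$. So $d$ is one of the numbers in Table~\ref{tab.basket}, and $d\ge\frac1{330}$.
\end{prop}

\begin{proof}
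Since $\Theta(D_1)=h^0(X,\OO_X(A))\ge0$, these pairs satisfy \eqref{eq.adm} when they are counted with signs. If $\ell$ is the least common multiple of the $r_i$, then $d\ell\in\ZZ$. Hence $e\ell\ge T$.

Suppose that there are $n>0$ negative entries with $r_i=j$. By Theorem~\ref{thm.rr}(3), they come with a group of positive pairs $r_b$ such that
\begin{equation}\label{eq.group}
j\mid r,\qquad r\ge2j,\qquad\gcd(b,j)=1,\qquad\sum j/r>n.
\end{equation}
The group has at least $2n+1$ members. Together with the negative entries, it contributes at least $3jn+2j-\frac1{2j}$ to \eqref{eq.cost}. So $j\le4$, and only one value of $j$ occurs.

If $j=4$, then $e<5$ and $\ell\le24$. If $j=3$, then the three smallest $r$ in the group are $(6,6,r')$ with $r'\le15$, or $(6,9,9)$, or $(6,9,12)$. Adding further pairs subject to $e>0$, the largest value of $e\ell$ is $131$, attained for $(6,6,6,5)$. Hence $j=2$.

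Suppose that the group contains at most one pair with $r=4$. Then \eqref{eq.group} and $e>0$ force $n=1$. If the group has at least four members, then $e\le\frac{17}4$ and $\ell\le60$, so $e\ell<T$. So the orders in the group are $(4,6,r')$ with $r'\in\{6,8,10\}$. The condition $e\ell\ge T$ now leaves three possibilities for the orders of all positive pairs:
\[
(4,6,6,5),\qquad(4,6,8,5),\qquad(4,6,10).
\]
They have $e\ell=317$, $389$, $361$, so $d=1/\ell=\frac1{60},\frac1{120},\frac1{60}$ respectively. The possible values of $2F_r(b)$ are $\frac34$ for $r=4$; $\frac56,\frac32$ for $r=6$; $\frac78,\frac{15}8$ for $r=8$; $\frac9{10},\frac{21}{10},\frac52$ for $r=10$; and $0,\frac45,\frac65$ for $r=5$. No choice makes their sum minus $\frac12$ congruent to $d$ modulo $2$.

If the group contains two pairs with $r=4$, delete them and one negative pair $2$, and add two positive pairs $2$. This preserves \eqref{eq.adm}, increases the slack by $3$, and preserves \eqref{eq.group} with $n-1$ in place of $n$. The previous paragraph is purely numerical, so we can repeat this until $n=0$. We obtain an admissible basket with slack at least $3$. It contains two pairs $2$, and a further pair $r_b$ with $r\ge4$ even and $b$ odd. By Table~\ref{tab.basket}, its reduction must be $(2,2,2,5,7_3)$. But the reduction of $r_b$ contains either a pair of even order at least $4$, or at least three pairs $2$. This is a contradiction.
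\end{proof}

\subsection{Non-Gorenstein crepant points}
Write $b(D)=(b_i(D))\in\bigoplus\ZZ/r_i$, and $\psi(w)=\sum F_{r_i}(w_i)$ for $w$ in this group. The integrality of \eqref{eq.rr} gives
\begin{equation}\label{eq.orth}
\psi(w)\in\ZZ,\qquad\sum\frac{w_ib_i(D)}{r_i}\in\ZZ\qquad\text{for }w\in b(\Lambda),\ D\in\Cl(V).
\end{equation}
The next lemma adapts the main argument of \cite{Kaw} to $V$.

\begin{lem}\label{lem.root}
Let $P\in X$ be a non-Gorenstein crepant point. There is a divisor $\Xi$ supported over $P$ such that $v=b(\Xi)$ has order $r_P$, $\psi(v)=1$, and $v_i\in\{0,-b_i(K_V)\}$ for all $i$.
\end{lem}

\begin{proof}
Let $E$ be the first divisor extracted over $P$, and let $-\Xi$ be the Weil pullback of $-E$. If $r_P\nmid k$, then every local section of $kK_X$ vanishes at $P$, and hence along $E$. By vanishing and \eqref{eq.push}, the derived direct image of $\OO_V(kK_V-\Xi)$ is therefore $\mathfrak m_P\OO_X(kK_X)$ if $r_P\mid k$, and $\OO_X(kK_X)$ otherwise. Put $w=b(K_V)$, and let $\delta$ be the indicator function of $r_P\ZZ$. Then \eqref{eq.rr} gives
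\[
\psi(kw-v)-\psi(kw)=\delta(k)-\delta(k+1).
\]
For $k=0$ and $k=-1$ we get $\psi(v)=1$ and $\psi(w)=\psi(w+v)+\psi(-v)$. But $F_r(x+y)<F_r(x)+F_r(y)$ whenever $x,y\ne0$. So $v_i\in\{0,-w_i\}$, and $r_Pv=0$. Taking $k$ to be the order of $v$ shows that $r_P\mid k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.series}]
If $X$ has no non-Gorenstein crepant point, then $b(\Lambda)=0$ and $b(D_s)=sb(D_1)$. In this case we conclude by \eqref{eq.hilb} and Propositions~\ref{prop.basket} and~\ref{prop.signs}. Otherwise take $P$ and $v$ as in Lemma~\ref{lem.root}, and let $I$ be the support of $v$. For $i\in I$ we have $j_i=\gcd(r_i,v_i)$.

\medskip
{\bf Step 1}. We list the configurations on $I$.

The equation $\psi(v)=1$ has twelve solutions $((r_i)_{v_i})_{i\in I}$. Seven are in the table below, and the others are $(5,5_2)$, $(6,3,2)$, $(8_4)$, $(9_3)$ and $(8_2,2)$. Consider $\alpha\in b(D_1)+b(\Lambda)$, which we are free to change by multiples of $v$. Its entries $\alpha_i$ are prime to $j_i$, and $\sum v_i\alpha_i/r_i\in\ZZ$. These conditions cannot be met for $(8_4)$, $(9_3)$ or $(8_2,2)$. In the other cases we can arrange that either $\alpha|_I=0$, or $\alpha|_I$ is as follows, up to signs and order.
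\[
\begin{array}{c|l|l|l|c|c|c}
&(r_i)_{v_i}&\alpha|_I&\text{reduction of }\alpha|_I&\text{excess}&r_P&o\\ \hline
\text{(a)}&2,2,2,2&(1,1,0,0)&2,2&3&2&2\\
\text{(b)}&4_2,2,2&(1,1,0)&2,4&3/2&2&4\\
\text{(c)}&4_2,4_2&(1,1)&4,4&0&2&2\\
\text{(d)}&6_3,2&(2,0)&3,3&2&2&3\\
\text{(e)}&3,3,3&(1,-1,0)&3,3&8/3&3&3\\
\text{(f)}&6_2,3&(3,0)&2,2,2&4&3&2\\
\text{(g)}&4,4,2&(2,0,1)&2,2,2&9/2&4&2
\end{array}
\]
Here $o$ is the order of $\alpha|_I$ modulo $\langle v\rangle$.

Normalize $\alpha$ in this way at all non-Gorenstein crepant points. As $\psi(\alpha|_I)<1$, the integer $\psi(b(D_1))-\psi(\alpha)$ is non-negative. So $\alpha$ defines an admissible basket of degree $d$, and its reduction is a row of Table~\ref{tab.basket}. The excess cannot exceed the slack of that row. This excludes (f) and (g). It also excludes $\alpha|_I=0$, where the excess is at least $6$.

The remaining possibilities are as follows. An entry over $P$ has $r_P\mid r_i$. The last column lists the pairs outside $I$ with this property which the remaining slack allows.
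\[
\begin{array}{c|l|l}
&\text{row}&\text{possible further pairs over }P\\ \hline
\text{(a)}&2,5,14,21&2\\
\text{(b)}&4,5,18,27&2_0\\
\text{(b)}&3,4,14,21&2_0\text{ or }6_2\text{, not both}\\
\text{(c)}&4,5,7,16&\text{none}\\
\text{(d)}&3,5,16,24&2_0,\ 8_3\\
\text{(d)}&3,4,14,21&2,\ 4\\
\text{(e)}&3,5,16,24\ \text{ or }\ 3,4,14,21&\text{none}
\end{array}
\]
No row has room for two disjoint configurations, so $P$ is unique.

\medskip
{\bf Step 2}. We show that $b(\Lambda)=\langle v\rangle$.

Let $w\in b(\Lambda)$. In case (e), subtract a multiple of $v$ so that one of the three coordinates of $w$ vanishes. Then $\psi(w)<1$, so $w=0$.

In the other cases $w_i\in\{0,r_i/2\}$. Let $x$ and $y$ be the sums of the $r_i$ with $w_i\ne0$, inside and outside $I$ respectively. Then $\psi(w)=(x+y)/8$ and $\psi(w+v)=(8-x+y)/8$ are integers, so $4\mid x$ and $4\mid y$. In cases (a)--(c) this gives $y=0$. In case (d) it gives $x\in\{0,8\}$, and hence $y\in\{0,8\}$. If $y=8$, then $w$ or $w+v$ is supported on the pair $8_3$, against \eqref{eq.orth}. So $y=0$ and $x\in\{0,8\}$ in all cases, which means that $w\in\{0,v\}$.

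\medskip
{\bf Step 3}. We determine $\psi(b(D_s))$.

By Step 2, $b(D_s)\in s\alpha+\langle v\rangle$. If $o\nmid s$, then $\psi$ is constant on this coset, by inspection of (a)--(e). If $o\mid s$, then $I$ contributes $0$ or $1$, according to whether or not $s$ belongs to
\[
N\coloneqq\{s\in o\ZZ\mid b(D_s)|_I=0\}.
\]
Since $D_{s-q}\sim D_s+K_V$ and $b(K_V)|_I=-v$, we have $o\mid q$. For the same reason, if $s\in o\ZZ$, then exactly one of $s,s+q,\dots,s+(r_P-1)q$ lies in $N$. So $N$ has density $1/r_P$ in $o\ZZ$, and $q\notin N$. Also $N=-N$, because $\Theta$ is even.

We claim that $N=or_P\ZZ$. Suppose first that all entries over $P$ lie in $I$. Then $N$ is the zero set of $\lambda_P(sA)$, by Theorem~\ref{thm.rr}(1). It is a subgroup by Lemma~\ref{lem.fourier}, and the claim follows.

Suppose next that an entry $i\notin I$ lies over $P$. Then $b_i(K_V)=-q\alpha_i$ has order $r_P$. By the last table and $o\mid q$, we are in case (d). Here $q$ is odd, since otherwise exactly one of $\pm q/2$ would lie in $N$. So the only such entry is the pair $2$. Thus the zero set of $\lambda_P(sA)$ is $N\cap2\ZZ$, and this is a subgroup. Moreover $\lambda_P(sA)=\frac14$ for odd $s\in N$, and $\lambda_P(6A)\in\{0,1\}$. If $3\in N$, then $\lambda_P(6A)<1$ by Lemma~\ref{lem.fourier}, so $6\in N$. If $3\notin N$, then $3\pm q\in N\cap2\ZZ$, so again $6\in N$. Hence $6\ZZ\subset N$, and equality holds since $N$ and $N+q$ are disjoint.

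\medskip
{\bf Step 4}. In case (c) we get $\psi(b(D_s))=\psi(s\alpha)$, and the series is $G_{4,5,7,16}$. In the other cases $o\alpha|_I=0$, so we must subtract the sum of $t^s$ over the positive $s\in o\ZZ\setminus N$. Clearing denominators verifies that
\begin{align*}
G_{2,5,14,21}-\tfrac{t^2}{1-t^4}&=G_{4,5,7,16},\\
G_{4,5,18,27}-\tfrac{t^4}{1-t^8}&=G_{5,8,9,22},&G_{3,4,14,21}-\tfrac{t^4}{1-t^8}&=G_{3,7,8,18},\\
G_{3,5,16,24}-\tfrac{t^3}{1-t^6}&=G_{5,6,8,19},&G_{3,4,14,21}-\tfrac{t^3}{1-t^6}&=G_{4,6,7,17},\\
G_{3,5,16,24}-\tfrac{t^3+t^6}{1-t^9}&=G_{5,8,9,11},&G_{3,4,14,21}-\tfrac{t^3+t^6}{1-t^9}&=G_{4,7,9,10}.
\end{align*}
The four lines are the cases (a), (b), (d), (e). In case (b) we have $q\in4\ZZ\setminus8\ZZ$.
\end{proof}

\section{Determining the graded ring}

In this section we keep Setting~\ref{set} and assume that $H\sim qA$. Let $a_0<a_1<a_2<\cdots$ be the weights given by Theorem~\ref{thm.series}. Note that $\gcd(a_0,a_1,a_2)=1$. We call $(X,A)$ \emph{standard} if $R$ has the form \eqref{eq.form} with $(a;q)$ in Table~\ref{tab.main}. We divide the $28$ series into two groups.
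\begin{itemize}
\item Group I consists of the $20$ quadruples with $a_3=a_0+a_1+a_2$. For these, $d=2/(a_0a_1a_2)$.
\item Group II consists of $(7,8,9,12)$, $(5,8,9,11)$, $(3,5,11,14)$, $(5,6,8,11)$, $(3,4,10,13)$, $(4,7,9,10)$, $(8,9,10,12,15)$ and $(6,8,9,10,15)$.
\end{itemize}

Choose $0\ne x_0\in R_{a_0}$ and $x_1\in R_{a_1}\setminus\CC[x_0]$. They are algebraically independent. Indeed, an irreducible homogeneous relation would be a binomial, and by normality both would be powers of one element, up to scalars. So $R$ agrees with $\CC[x_0,x_1]$ in degrees less than $a_2$, and we can choose a third minimal generator $x_2\in R_{a_2}$.

Define a derivation $\xi$ of $R$, of degree $a_0+a_1+a_2-q$, by
\[
dx_0\wedge dx_1\wedge dx_2\wedge dz=\xi(z)\,\omega.
\]
If $x_0,x_1,x_2$ are algebraically independent, then $\xi(z)=0$ if and only if $z$ is algebraic over $\CC[x_0,x_1,x_2]$.

\subsection{The fibers of the first three generators}
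In this subsection $x_0,x_1,x_2$ are algebraically independent. Let $S\subset R$ be a finitely generated graded subalgebra of dimension $3$ containing them. Put $\vol S=\lim_{t\to1}(1-t)^3\sum(\dim S_s)t^s$. Let $n$ be the degree over $\Frac S$ of its algebraic closure in $\Frac R$.

Resolve $X\dashrightarrow\Proj S$ by a smooth variety $W$ dominating $\tilde X$. A general fiber has $n$ components. Let $C$ be one of them, and put $c=H\cdot C$. This number does not depend on $S$.

\begin{lem}\label{lem.fiber}
The following hold.
\begin{enumerate}
\item $d\ge nc\vol S$. If equality holds, then $S_{>0}$ has finitely many common zeros on $X$.
\item If $z\in R_s$ is transcendental over $S$, then $sc\ge q$. If moreover $C$ is not rational, then $sc\ge2q$.
\item $c/q$ is a sum of positive numbers, each lying in $\frac1r\ZZ$ for the Cartier index $r$ of $\tilde A$ at some point.
\item If $\xi$ is a multiple of a homogeneous derivation of $R$ of negative degree, then $C$ is rational. If $C$ is rational, then $c\ge2$.
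\end{enumerate}
\end{lem}

\begin{proof}
On $W$ write $A=L+Z$, where $L$ is the pullback of $\OO(1)$ from $\Proj S$ and $Z\ge0$ is the fixed part. Then $A^3\ge A^2\cdot L\ge A\cdot L^2=n(A\cdot C)\vol S$. In case of equality, $A^2\cdot Z=A\cdot Z^2=0$. So $Z$ is exceptional over $X$. By negative definiteness over a general hyperplane section, its image is finite. This proves (1).

Take $u\in\Frac S$ homogeneous of degree $1$. The effective $\QQ$-divisor $Z|_C$ has degree $c/q$, and it is the pullback of $\operatorname{div}u\sim A$. This gives (3). In (2), $z/u^s$ is a non-constant function on $C$ whose poles are bounded by $sZ|_C$.

A derivation of negative degree is locally nilpotent. So it defines a $\mathbb G_a$-action on $\Spec R$ which fixes $x_0,x_1,x_2$, and a general orbit dominates $C$. If $C$ is rational, then $H\cdot C\ge-K_W\cdot C=2$, because $X$ is canonical.
\end{proof}

Thus $c\ge2$, except possibly when $a=(5,6,22,33)$ and $q\le33$. In every other case $\xi$ itself has negative degree.

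\begin{prop}\label{prop.groupI}
If $a$ is in Group I and $c\ge2$, then $(X,A)$ is standard.
\end{prop}

\begin{proof}
Take $S=\CC[x_0,x_1,x_2]$, so $\vol S=d/2$. Then equality holds in Lemma~\ref{lem.fiber}(1), and $n=1$. As $R$ is Cohen--Macaulay, $x_0,x_1,x_2$ is a regular sequence. So $R$ is a free $S$-module, and the degrees of a basis are given by $(1+t^{a_3})/(1-t^q)$. Let $1,x_3,y$ be the basis elements of degrees $0,a_3,q$. Since $n=1$, every non-zero linear combination of $x_3$ and $y$ is transcendental over $S$.

Suppose that $a_3\ne q$, and expand $x_3^2$ in the basis. The other basis elements have degrees at least $\min\{2q,q+a_3\}$. Their coefficients have negative degree if $a_3<q$. If $a_3=33>q$, these degrees are negative or lie in $\{1,2,4\}$. So the coefficients vanish, and
\[
x_3^2=gy+px_3+p'\qquad\text{with }g,p,p'\in S.
\]
Here $g\ne0$, as $x_3$ is transcendental. So this relation is irreducible, and $S[x_3,y]$ is a hypersurface ring with the Hilbert series of $R$. Hence it equals $R$.

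Suppose that $a_3=q=33$. There are only two basis elements of degree $66$. So a non-zero quadratic form in $x_3,y$ lies in $S+Sx_3+Sy$. After a linear change of $x_3,y$, this form has no term $y^2$. The relation is irreducible, since $1,x_3,y$ are independent over $S$. It involves $y$, since $x_3$ is transcendental. We conclude as before.

In both cases $h-q$ is the degree of a monomial. Together with the congruence in Theorem~\ref{thm.series}, this places $(a;q)$ in Table~\ref{tab.main}.
\end{proof}

\subsection{The factorial case}

\begin{prop}\label{prop.ufd}
If $\Cl(X)=\ZZ A$, then $(X,A)$ is standard.
\end{prop}

\begin{proof}
The ring $R$ is factorial, and its minimal generators are prime.

\medskip
{\bf Step 1}. We show that $x_0,x_1,x_2$ are algebraically independent.

Otherwise the functions $x_i^{a_k}/x_k^{a_i}$ factor through a map to a curve, which is $\PP^1$ since $X$ is rationally connected. Let the fibers have class $mA$. Each of the three prime divisors $(x_i=0)$ supports a fiber. So $a_i\mid m$, and hence $m\ge a_0+a_1+a_2$ for all our weights. By the ramification formula, the relative tangent sheaf has first Chern class at least $(q+m-a_0-a_1-a_2)A$. This contradicts Proposition~\ref{prop.km}.

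Put $S=\CC[x_0,x_1,x_2]$.

\medskip
{\bf Step 2}. We treat Group I.

By Proposition~\ref{prop.groupI}, it remains to exclude the case that $a=(5,6,22,33)$, $q\le33$ and $c<2$. The poles of $G_a$ are roots of unity of orders $1,2,3,5,11$. The curve terms in \eqref{eq.JL} have period $q$. So by Lemma~\ref{lem.fourier}, every local index of $\tilde A$ divides $q$ or is at most $11$. As $c/q<\frac1{11}$, Lemma~\ref{lem.fiber}(3) gives $c=1$. Then $C$ is not rational, and $n\le2$.

By the Hilbert series, there are $y\in R_q$ and $x_3\in R_{33}$ which are linearly independent modulo $S_{>0}R$. Both are algebraic over $S$ by Lemma~\ref{lem.fiber}(2). If $n=2$, then equality holds in Lemma~\ref{lem.fiber}(1), and $1,y,x_3$ is part of an $S$-basis of $R$. This is impossible in a quadratic extension. If $n=1$, then $yg=f$ with $f,g\in S$ coprime and $g$ non-constant. A prime factor $p\in R$ of $g$ also divides $f$. So the divisor $(p=0)$ has image of dimension at most $1$ in $\Spec S$, and $p$ divides $\xi$. As $\deg p\ge5$ and $\deg\xi\le2$, the curve $C$ is rational by Lemma~\ref{lem.fiber}(4). This is a contradiction.

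\medskip
{\bf Step 3}. We treat Group II, where $c\ge2$.

Let $z$ be a further minimal generator, of degree $s$. Suppose that it is algebraic over $S$, with irreducible relation of degree $m$. Lemma~\ref{lem.fiber}(1) for $S[z]$ gives
\begin{equation}\label{eq.rel}
s<m\le a_0a_1a_2\,s\,d/c.
\end{equation}
The relation involves $z$. By unique factorization it has at least three monomials.

Let $a$ be one of the six quadruples, and take $z=x_3$ of degree $a_3$. Then \eqref{eq.rel} gives $a_3<m\le h/2$, and there are at most two monomials in each of these degrees. So $x_3$ is transcendental over $S$, and $0\ne\xi(x_3)\in R_{h-q}$. Since $h-31<a_0$, we get $q=h$. Comparing Hilbert series, $R=S[x_3]$. In particular the quadruples with $h=30$ do not occur.

Let $a=(8,9,10,12,15)$, with generators $z_{12},z_{15}$ in degrees $12,15$. For them \eqref{eq.rel} gives $m\le24$ and $m\le30$. In these ranges a relation involving $z$ has at most two monomials. So both are transcendental over $S$, and $R_{39-q}$ and $R_{42-q}$ are non-zero. This is impossible for $q\ge31$.

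Let $a=(6,8,9,10,15)$, with generators $z_{10},z_{15}$. Suppose that $z_{10}$ is transcendental over $S$. Then $R_{33-q}\ne0$, so $q=33$, and $c\ge\frac{33}{10}$ by Lemma~\ref{lem.fiber}(2). Also $\xi(z_{15})\in R_5=0$, so \eqref{eq.rel} gives a relation of degree $16$ involving $z_{15}$. This is absurd.

So $z_{10}$ is algebraic, and \eqref{eq.rel} forces the relation $x_2^2+x_1z_{10}+x_0^3=0$, up to scaling. Then $\vol S[z_{10}]=d/2$. Hence $c=2$, $n=1$ for $S[z_{10}]$, and $x_0,x_1,z_{10}$ is a regular sequence. A basis of $R$ over $\CC[x_0,x_1,z_{10}]$ contains elements of degrees $0,9,15$. By Lemma~\ref{lem.fiber}(2), they all lie in the quadratic extension $\Frac S[z_{10}]$. This is a contradiction.
\end{proof}

\section{The general case}

\subsection{Comparison with models}

\begin{prop}\label{prop.general}
Keep Setting~\ref{set} and suppose that $H\sim qA$. If every model $(X',A')$ is standard and has $d'>d$, then $(X,A)$ is standard.
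\end{prop}

\begin{proof}
Keep $x_0,x_1,x_2$ from the previous section, and note that $a_1\le9$. In degrees less than $q$, each $R'$ is a polynomial ring. We write $z_k$ for its variable of degree $k$. By normality, an element of $R$ which is a proper power in $R'$ is a proper power in $R$. In particular $x_0$ and $x_1$ are not proper powers in $R'$.

\medskip
{\bf Step 1}. We show that in each $R'$, either $x_0$ divides $x_1$, or $x_0$ and $x_1$ can be taken as variables.

Suppose that $a_0'=1$, and put $k=a_1'\in\{5,6\}$. Up to a scalar, an element of degree at most $9$ is a power of $z_1$ or has the form $z_1^l(z_k+\beta z_1^k)$ with $\beta\in\CC$. If $a_0=1$, the assertion is clear. If $a_0>1$, we may write $x_0=z_1^lz_k$ and $x_1=z_1^{l'}(z_k+\beta z_1^k)$ with $l'>l$. If $\beta\ne0$, then the equation $\beta z_1^{a_1}+x_0z_1^{l'-l}=x_1$ shows that $z_1$ is integral over $R$. This contradicts $R_1=0$. So $x_0$ divides $x_1$.

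Suppose that $a_0'>1$. By Table~\ref{tab.main}, an element of degree at most $9$ which is neither a minimal generator nor a proper power is, up to a scalar, one of
\[
z_2z_5,\quad z_3z_4,\quad z_3z_5,\quad z_2^2z_5,\quad z_4z_5.
\]
If $x_1$ is one of the first four, then every element of smaller positive degree which is not a proper power divides it. If $x_1=z_4z_5$, then $a_0=8$ and $x_0$ is a square, which is excluded. If only $x_0$ is in this list, then $(a_0,a_1)=(7,8)$ or $(8,9)$. The weights $a'$ would then contain $\{2,5,8\}$, $\{3,4,8\}$ or $\{3,5,9\}$, which does not happen.

\medskip
{\bf Step 2}. Since $x_1/x_0\notin R$, Lemma~\ref{lem.model}(3) gives a model in which $x_0$ and $x_1$ are variables. Fix this model. The polynomial $x_2$ involves another variable, so $x_0,x_1,x_2$ are algebraically independent.

Let $a$ be in Group I. If $a\ne(5,6,22,33)$, then $c\ge2$. If $a=(5,6,22,33)$, then $a'=(5,6,8,19)$, because $a'$ contains $5,6$ and $d'>d$. Then $x_0,x_1,x_2\in\CC[z_5,z_6,z_8]$. So $C$ is birational to a fiber of $\PP(5,6,8,19)\dashrightarrow\PP(5,6,8)$. It is rational, and again $c\ge2$. Proposition~\ref{prop.groupI} applies.

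Let $a$ be in Group II. The weights $a'$ contain $a_0,a_1$, and $d'>d$. This leaves the following cases.
\[
\begin{array}{l|l|c}
a&a'&s\\ \hline
(7,8,9,12)&(5,7,8,20),\ (3,7,8,18)&9\\
(4,7,9,10)&(4,5,7,16)&10\\
(8,9,10,12,15)&(7,8,9,12),\ (5,8,9,11)&10
\end{array}
\]
In each case $R_s$ contains a non-zero element which is not a proper power, while $R'_s$ is zero or is spanned by a proper power. So Group II does not occur.
\end{proof}

\subsection{Ruling out torsion}

\begin{lem}\label{lem.torsion}
Keep Setting~\ref{set}. Let $X^+\to X$ be a cyclic quasi-\'etale cover of degree $m>1$, and let $A^+$ be the pullback of $A$. Then $(X^+,A^+)$ is not standard.
\end{lem}

\begin{proof}
Suppose that it is standard, with weights $a$. Its degree is $md>\frac1{330}$ by Proposition~\ref{prop.signs}. So $h\ne66$, and hence $a_3<q$. Therefore the Galois group $\mu_m$ preserves $\CC[x_0,\dots,x_3]$, and we may assume that it acts diagonally.

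Consider the equivariant birational map $X^+\dashrightarrow\PP\coloneqq\PP(a_0,\dots,a_3)$. Let $\Omega$ be the contraction of $dx_0\wedge\dots\wedge dx_3$ with the Euler vector field. At each point of $X^+$, a pluricanonical sheaf is generated by $\Omega/(gy)=\Omega/f$ or by some $(\Omega/g)^{\otimes a_i}/x_i^q$. These forms have no zeros on $\PP$. So the discrepancy of any divisor with respect to $\PP$ is at least its discrepancy with respect to $X^+$.

On passing to the quotient, log discrepancies are divided by the ramification index. Since $X$ is canonical, it follows that $\mu_m$ acts on $\PP$ freely in codimension $1$ and that $\PP/\mu_m$ is canonical. The lattice simplex of $\PP/\mu_m$ thus has a unique interior lattice point, with barycentric coordinates $a_i/h$. Its normalized volume is $mh$. Pikhurko's inequality \cite[Lemma~5]{Pik} bounds the normalized volume of such a simplex by $h^3/(a_1a_2a_3)$. But $h^2<2a_1a_2a_3$ in every row of Table~\ref{tab.main}, a contradiction.
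\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $H\sim qA$. By Proposition~\ref{prop.signs}, we may argue by descending induction on $d$, with $q$ fixed. A non-zero torsion class would define a cover of larger degree. That cover is standard by induction, against Lemma~\ref{lem.torsion}. So $\Cl(X)$ is torsion-free.

If every model has $d'>d$, we conclude by induction and Proposition~\ref{prop.general}. Otherwise $X$ is its own model by Lemma~\ref{lem.model}(1). Then $\Cl(X)=\ZZ A_0$ and $A\sim kA_0$, and $(X,A_0)$ is standard by Proposition~\ref{prop.ufd}. If $k>1$, then its index $kq$ is at least $62$. So $X=\PP(5,6,22,33)$, $k=2$ and $q=33$. In this case $R$ is generated by $z_6$, $z_5^2$, $z_{22}$, $z_5z_{33}$ and $z_{33}^2$, and it is standard with $a=(3,5,11,19)$.

If we only know that $H\sim_\QQ qA$, then the cover defined by the torsion class $K_X+qA$ is standard by the above. So this class is zero, by Lemma~\ref{lem.torsion}.

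\medskip
It remains to prove existence. Let $(a;q)$ be an unstarred case of Table~\ref{tab.main}. Take $f$ general and $g\ne0$, and let $X=(yg=f)\subset\PP(a_0,\dots,a_3,q)$. The ample divisor $(y=0)$ is a well-formed quasi-smooth K3 surface. Along it, $X$ is quasi-smooth with singularities of type $\frac1r(b,-b,q)$, which are canonical. It follows that $X$ is normal and well-formed, and is quasi-smooth outside a finite set. Also $-K_X\sim\OO_X(q)$, and $K_X$ is Cartier where $y\ne0$.

Let $\pi\colon W\to X$ be a resolution. As $X$ is Cohen--Macaulay with at most finitely many non-rational points, $R^1\pi_*\OO_W=0$. We have $H^3(X,\OO_X)=0$, and $H^2(W,\OO_W)=0$ because $X$ is birational to $\PP(a_0,\dots,a_3)$. So $R^2\pi_*\OO_W=0$ by the Leray spectral sequence. Thus $X$ has rational singularities, and it is canonical at its Gorenstein points too.

The three starred weighted projective spaces are canonical by the Reid--Tai criterion. For the last case, take $(yx_1=x_3^2+x_0^7x_2)\subset\PP(5,8,9,22,36)$. Its affine cone has rational singularities. Its non-Gorenstein points have types $\frac15(1,2,3)$ and $\frac18(1,5,6)$, which are canonical.
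\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $-K_X\sim_\QQ\qQ(X)A$, and apply Theorem~\ref{main} to the anti-canonical model $\bar X$ and the image $\bar A$ of $A$. This gives rationality and the bound. If $\qQ(X)=66$, then $\bar X=\PP(5,6,22,33)$ and $\bar A=\OO(1)$. The morphism $X\to\bar X$ is crepant, and the pullback of $\bar A$ is the integral divisor $A$. The local index one covers of $\OO(1)$ are smooth, so $\bar A$ has integral multiplicity along no crepant divisor. Hence $X\to\bar X$ is small. It is an isomorphism because $\bar X$ is $\QQ$-factorial.
\end{proof}

\end{document}
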